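\documentclass[12pt,reqno,centertags]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{hypo}[lem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Riccati equation in a spectral gap]
{On the solvability of the operator Riccati equation
in a spectral gap: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A55, 47A15; Secondary 47A62, 47B15}
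\keywords{Operator Riccati equation, graph subspace, Schur complement,
operator angle}

\begin{abstract}
Let the spectrum of a self-adjoint operator $A$ lie in a finite gap
$\Delta$ of the spectrum of a self-adjoint operator $C$, at distance
$d$ from that spectrum. Kostrykin, Makarov, and Motovilov proved that
the equation $XA-CX+XBX=B^*$ has a bounded solution if
$\|B\|^2<d|\Delta|$, and they estimated its norm. We give a short proof
of their theorem, and of their $\tan\Theta$ theorem, from the spectral
theorem alone. Existence follows from one norm inequality and a
comparison of the resolvent at two real points.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the operator Riccati equation
\begin{equation}\label{Ric}
XA-CX+XBX=B^*
\end{equation}
and with the self-adjoint operator
\begin{equation}\label{H}
H=\begin{pmatrix}A&B\\ B^*&C\end{pmatrix},\qquad
\Dom(H)=\cH_A\oplus\Dom(C),
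\end{equation}
in a Hilbert space $\cH_A\oplus\cH_C$. The entries $A$ and $C$ are
self-adjoint, $A$ and $B$ are bounded, and $C$ need not be. A
\emph{solution} of \eqref{Ric} is a bounded operator
$X:\cH_A\to\cH_C$ with $\Ran X\subset\Dom(C)$ for which \eqref{Ric}
holds on all of $\cH_A$. Solutions correspond to invariant subspaces
of $H$ of the form
\[
\cG(X)=\{x\oplus Xx\mid x\in\cH_A\},
\]
and $\Theta=\arctan\sqrt{X^*X}$ is the operator angle between $\cH_A$
and $\cG(X)$.

Our subject is the following theorem of Kostrykin, Makarov, and
Motovilov \cite[Theorem 1]{KMM1}. A \emph{gap} of $C$ is a connected
component of $\R\setminus\sigma(C)$.

\begin{introtheorem}\label{thm:1}
Let $\sigma(A)$ lie in a finite gap $\Delta$ of $C$ with length
$|\Delta|$ and midpoint $\gamma$, and put
$d=\dist(\sigma(A),\sigma(C))$.
\smallskip

{\rm(i)} If
\begin{equation}\label{cond1}
\|B\|<\sqrt{d|\Delta|},
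\end{equation}
then $\sigma(H)\cap\Delta$ is compact, and the spectral subspace of
$H$ for $\Delta$ is the graph of a solution $X$ of \eqref{Ric}. This
solution satisfies
\begin{equation}\label{spectra}
\sigma(A+BX)\subset\Delta,\qquad
\sigma(C-B^*X^*)\subset\R\setminus\Delta,
\end{equation}
and no other solution satisfies even the first of these inclusions.
\smallskip

{\rm(ii)} If
\begin{equation}\label{cond2}
\kappa:=d(|\Delta|-d)-\|B\|^2>0,
\end{equation}
then $\|X\|<1$. If, moreover, $C$ is bounded, then
\begin{equation}\label{est}
\|X\|\le\tan\left(\frac12\arctan
\frac{2\|AB+BC-2\gamma B\|}{\kappa}\right)<1.
\end{equation}
\end{introtheorem}

In the preprint version of \cite{KMM1}, estimate \eqref{est} is printed
without the term $-2\gamma B$. That form presupposes $\gamma=0$ and
fails otherwise; see Remark \ref{rem:centre}. Since $|\Delta|\ge2d$,
conditions \eqref{cond1} and \eqref{cond2} follow from
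$\|B\|<\sqrt2\,d$ and $\|B\|<d$, respectively. Both constants are
optimal (Remarks \ref{rem:sharp1} and \ref{rem:sharp2}).

Our argument also gives the second result of \cite{KMM1}, which extends
the $\tan\Theta$ theorem of Davis and Kahan \cite{DK}. It requires no
information about $\sigma(A)$.

\begin{introtheorem}\label{thm:2}
Let $X$ be a solution of \eqref{Ric} such that the spectrum of
$H|_{\cG(X)}$ lies in a finite or infinite gap of $C$. Then
\[
\|\tan\Theta\|=\|X\|\le\frac{\|B\|}{\delta},\qquad
\delta=\dist\bigl(\sigma(H|_{\cG(X)}),\sigma(C)\bigr).
\]
\end{introtheorem}

The original proof of Theorem \ref{thm:1} (i), in the spirit of
\cite{MenShk}, applies the Virozub--Matsaev factorization theorem
\cite{VM} to the Schur complement of $H$. It defines $X$ by a contour
integral and identifies the Riesz projection by the Daletsky--Krein
formula. Part (ii) is then obtained from the Davis--Kahan $\tan2\Theta$
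theorem applied to $(H-\gamma)^2$. For bounded $H$ and
$\|B\|<\sqrt2\,d$, a second proof of the graph property is given in
\cite{KMM2}. It uses a $3\times3$ block decomposition, the quadratic
numerical range, and two applications of the $\tan2\Theta$ theorem.
Sharp bounds on $\|X\|$ in terms of $d$, $|\Delta|$, and $\|B\|$ were
found later in \cite{MS} and \cite{AM}; see also \cite{Mot}. Both
\cite{AM} and \cite{Mot} take part (i) as given. We do not reprove
those bounds.

The proof below needs none of these tools. Let $\cL$ be the spectral
subspace of $H$ for $\Delta$, and project it to $\cH_A$. We show that
\begin{itemize}
\item the projection is bounded below on $\cL$, because the usual
$\tan\Theta$ estimate can be made before $\cL$ is known to be a graph;
\item its range is dense. Indeed, if $u\perp\cL$, then
$\la(H-\lambda)^{-1}u,u\ra$ increases across $\Delta$. But if
$0\ne u\in\cH_A$, this function is positive near the left end of
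$\Delta$ and negative near the right end.
\end{itemize}
These two facts give the solution $X$. Part (ii) then comes from two
scalar inequalities.

The ingredients have precedents. Lemma \ref{lem:tan} is the computation
used for the $\tan\Theta$ theorem in \cite{KMM2}, with the graph
hypothesis removed. For matrices, that hypothesis was shown to be
superfluous in \cite{MotC}. The closest relative of the second step is
the work of Langer, Markus, Matsaev, and Tretter \cite{LMMT}. For
bounded $H$, they describe a direct complement of the projected
spectral subspace through the Schur complement at the endpoints of the
interval. We need only the case where this complement is trivial, and
the comparison \eqref{key} settles it in one line. Strauss
\cite{Strauss} uses the sign of the resolvent form to obtain graph
representations for half-lines. In part (ii), passing to
$(H-\gamma)^2$ is the idea of \cite{KMM1}, and testing on eigenvectors
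of $X^*X$ is that of \cite[Lemma 2.2]{AM} and \cite{Mot}. We use
approximate eigenvectors, which makes their finite-dimensional
truncations unnecessary. Strict contractivity for unbounded $C$ is
known from \cite{MS}.

Section \ref{sec:graph} contains two lemmas on invariant subspaces.
Theorem \ref{thm:1} (i) is proved in Section \ref{sec:exist}, Theorem
\ref{thm:2} in Section \ref{sec:tan}, and Theorem \ref{thm:1} (ii) in
Section \ref{sec:norm}. No result of the cited papers is used in the
proofs.

As to notation, $\sE_H(\cdot)$ is the spectral measure of $H$, and a
scalar also stands for that multiple of the identity. Subspaces are
closed. We regard $\cH_A$ and $\cH_C$ as subspaces of
$\cH_A\oplus\cH_C$.

\section{Invariant subspaces and graphs}\label{sec:graph}

The following is assumed in the rest of the paper.

\begin{hypo}
The complex Hilbert spaces $\cH_A$ and $\cH_C$ are nonzero, $A$ is a
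bounded self-adjoint operator on $\cH_A$, $C$ is a self-adjoint
operator in $\cH_C$, $B:\cH_C\to\cH_A$ is bounded, and $H$ is given by
\eqref{H}.
\end{hypo}

Subtracting the same real number from $A$ and $C$ translates all
spectra and does not change \eqref{Ric}. We may therefore choose the
origin of the real line freely.

Call a subspace $\cL$ \emph{invariant} if $\cL\subset\Dom(H)$ and
$H\cL\subset\cL$. Such a subspace reduces $H$. Indeed, the orthogonal
projection onto $\cL$ preserves $\Dom(H)$, and
$\la Hg,f\ra=\la g,Hf\ra=0$ for $f\in\cL$ and
$g\in\cL^\perp\cap\Dom(H)$. The first lemma is standard
(cf.\ \cite[Section 5]{AMM}).

\begin{lem}\label{lem:graph}
A bounded operator $X:\cH_A\to\cH_C$ is a solution of \eqref{Ric} if
and only if $\cG(X)$ is invariant. In that case the parts of $H$ in
$\cG(X)$ and $\cG(X)^\perp$ are similar to $A+BX$ and $C-B^*X^*$,
respectively, the latter being defined on $\Dom(C)$.
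\end{lem}

\begin{proof}
The inclusion $\cG(X)\subset\Dom(H)$ means that
$\Ran X\subset\Dom(C)$. When it holds,
\[
H(x\oplus Xx)=(A+BX)x\oplus(B^*+CX)x,
\]
so invariance means $B^*+CX=X(A+BX)$, which is \eqref{Ric}. The first
similarity is given by $x\mapsto x\oplus Xx$. The second is given by
the isomorphism $y\mapsto(-X^*y)\oplus y$ of $\cH_C$ onto
$\cG(X)^\perp$. The vector $(-X^*y)\oplus y$ lies in $\Dom(H)$ exactly
when $y\in\Dom(C)$, and the second component of its image under $H$ is
$(C-B^*X^*)y$.
\end{proof}

\begin{lem}\label{lem:tan}
Let $0\le\rho<r$ and $\sigma(C)\cap(-r,r)=\emptyset$. If $\cL$ is
invariant and $\|H|_\cL\|\le\rho$, then
\begin{equation}\label{cone}
(r-\rho)\|y\|\le\|B\|\,\|x\|\qquad\text{for all }x\oplus y\in\cL.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\cL\ne\{0\}$. Let $s$ be the supremum of $\|y\|$ over
unit vectors $f=x\oplus y$ in $\cL$. For such $f$, the vector $Hf$ lies
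in $\cL$ and has norm at most $\rho$. Its second component $B^*x+Cy$
therefore has norm at most $s\rho$. Hence
\[
r\|y\|\le\|Cy\|\le s\rho+\|B\|\sqrt{1-\|y\|^2}.
\]
Letting $\|y\|\to s$ gives $(r-\rho)s\le\|B\|\sqrt{1-s^2}$. This proves
\eqref{cone}, since every unit vector in $\cL$ has $\|y\|\le s$ and
$\|x\|\ge\sqrt{1-s^2}$.
\end{proof}

\section{Existence and uniqueness. Proof of Theorem 1 (i)}
\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:1} (i)]
Choose the origin so that $\Delta=(-r,r)$. Then $\|A\|=r-d$.
\smallskip

\emph{Step 1: the ends of the gap.} Consider the Schur complement
\[
S(\lambda)=A-\lambda-B(C-\lambda)^{-1}B^*,\qquad\lambda\in\Delta.
\]
For $0<\lambda<r$ the spectral theorem gives
$(C+\lambda)^{-1}\le(r+\lambda)^{-1}$ and
$(C-\lambda)^{-1}\ge-(r+\lambda)^{-1}$. Thus
\begin{equation}\label{signs}
S(-\lambda)\ge\varepsilon(\lambda),\quad
S(\lambda)\le-\varepsilon(\lambda),\quad\text{where }\
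\varepsilon(\lambda)=\lambda-\|A\|-\frac{\|B\|^2}{r+\lambda}.
\end{equation}
Condition \eqref{cond1} says precisely that $\varepsilon(r)>0$. Fix
$\rho\in(0,r)$ such that $\varepsilon>0$ on $[\rho,r]$.

For $\rho\le|\lambda|<r$ the operator $S(\lambda)$ is then boundedly
invertible. The equation $(H-\lambda)(x\oplus y)=u\oplus v$ is
equivalent to
\[
S(\lambda)x=u-B(C-\lambda)^{-1}v,\qquad y=(C-\lambda)^{-1}(v-B^*x).
\]
Hence $\lambda\notin\sigma(H)$, and taking $v=0$ we get
\begin{equation}\label{schur}
\la(H-\lambda)^{-1}u,u\ra=\la S(\lambda)^{-1}u,u\ra,\qquad u\in\cH_A.
\end{equation}
In particular, $\sigma(H)\cap\Delta=\sigma(H)\cap[-\rho,\rho]$ is
compact. The subspace $\cL=\Ran\sE_H(\Delta)$ is invariant, and
$\|H|_\cL\|\le\rho$.
\smallskip

\emph{Step 2: $\cL$ is a graph.} Let $P:\cL\to\cH_A$ be the map
$x\oplus y\mapsto x$. By Lemma \ref{lem:tan} it is bounded below, so
its range is closed. Let $u\in\cH_A$ be orthogonal to this range. Then
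$u\perp\cL$, so the spectral measure of $u$ is carried by
$\{|\mu|\ge r\}$. On that set
\[
\frac1{\mu-\rho}-\frac1{\mu+\rho}=\frac{2\rho}{\mu^2-\rho^2}>0.
\]
Integrating and using \eqref{schur}, we obtain
\begin{equation}\label{key}
\la S(-\rho)^{-1}u,u\ra\le\la S(\rho)^{-1}u,u\ra.
\end{equation}
If $u\ne0$, then by \eqref{signs} the left side is positive and the
right side is negative. So $u=0$, and $P$ is an isomorphism of $\cL$
onto $\cH_A$. This means that $\cL=\cG(X)$ with $X$ bounded.
\smallskip

\emph{Step 3: conclusion.} The parts of $H$ in $\cL$ and $\cL^\perp$
have their spectra in $[-\rho,\rho]$ and $\R\setminus\Delta$,
respectively. By Lemma \ref{lem:graph}, $X$ solves \eqref{Ric} and
satisfies \eqref{spectra}. Let $Y$ be any solution with
$\sigma(A+BY)\subset\Delta$. By the same lemma, $\cG(Y)$ reduces $H$ to
an operator with spectrum in $\Delta$. Hence
$\cG(Y)\subset\cL=\cG(X)$, that is, $Y=X$.
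\end{proof}

\begin{rem}\label{rem:sharp1}
The bound in \eqref{cond1} cannot be increased. For the constant
$\sqrt2$ this is due to \cite[Lemma 3.11 and Remark 3.12]{AMM}. Here is
an example for any $\Delta=(0,D)$ and $0<d\le D/2$.

Given $\eta>0$, let $\nu$ be the measure with density
$\eta|\mu|e^{-|\mu|}$ on $\R\setminus\Delta$ and an additional mass
$D(d+\eta)$ at $D$. Take $\cH_A=\C$, $A=d$, and $\cH_C=L^2(\nu)$. Let
$C$ be multiplication by $\mu$, and let $By=\int y\,d\nu$. Then
$\|B\|^2=\nu(\R)\le dD+\eta(D+2)$.

A solution of \eqref{Ric} would give an eigenvector $1\oplus y$ of $H$.
Its eigenvalue $\lambda$ would be real, with
$y(\mu)=(\lambda-\mu)^{-1}$ and $\lambda=d+By$. This function $y$
belongs to $L^2(\nu)$ only for $\lambda\in\Delta$. But then
\[
\lambda=d+\int\frac{d\nu(\mu)}{\lambda-\mu}
\le d+\eta-\frac{D(d+\eta)}{D-\lambda}<0,
\]
a contradiction. So \eqref{Ric} has no solution, however small $\eta$
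is.
\end{rem}

\section{The $\tan\Theta$ estimate. Proof of Theorem 2}\label{sec:tan}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:graph}, $\cG(X)$ is invariant and $H|_{\cG(X)}$ is
bounded and self-adjoint. Choose the origin so that the least and
greatest points of its spectrum are $-\rho$ and $\rho$. The interval
$[-\rho,\rho]$ lies in a gap of $C$, so $\delta>0$ and $\sigma(C)$ does
not meet $(-\rho-\delta,\rho+\delta)$. Lemma \ref{lem:tan} with
$r=\rho+\delta$ gives $\delta\|Xx\|\le\|B\|\,\|x\|$ for all
$x\in\cH_A$.
\end{proof}

\section{Contractivity. Proof of Theorem 1 (ii)}\label{sec:norm}

\begin{proof}[Proof of Theorem \ref{thm:1} (ii)]
Condition \eqref{cond2} implies \eqref{cond1}, so $X$ is defined. Put
$t=\|X\|$; we may assume $t>0$. As before let $\Delta=(-r,r)$. The
translation replaces $AB+BC-2\gamma B$ by $AB+BC$. Since $\|A\|=r-d$,
for $x\in\cH_A$ and $y\in\Dom(C)$ we have
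\begin{equation}\label{squares}
\begin{split}
\|Hx\|^2&=\|Ax\|^2+\|B^*x\|^2\le(r^2-\kappa)\|x\|^2,\\
\|Hy\|^2&=\|By\|^2+\|Cy\|^2\ge r^2\|y\|^2.
\end{split}
\end{equation}

The operator $K=r^2-(H|_{\cG(X)})^2$ on $\cG(X)$ is bounded and
nonnegative. For a unit vector $x\in\cH_A$ put
\[
y=Xx,\qquad f=x\oplus y,\qquad z=\re\la Hy,Hx\ra,
\]
and write $Kf=w\oplus Xw$. Pairing $Kf$ with $x$ and with $y$, and
using \eqref{squares}, we find
\begin{equation}\label{two}
\begin{split}
\re\la w,x\ra&=r^2-\|Hx\|^2-z\ge\kappa-z,\\
\re\la w,X^*Xx\ra&=r^2\|y\|^2-\|Hy\|^2-z\le-z.
\end{split}
\end{equation}
The two left sides add up to $\la Kf,f\ra\ge0$.

Since $t^2\in\sigma(X^*X)$, we may let $x$ run through unit vectors
$x_n$ with $X^*Xx_n-t^2x_n\to0$. The corresponding $w_n$ are bounded,
and by \eqref{two} so are the $z_n$. Along a subsequence,
$\re\la w_n,x_n\ra\to m$ and $z_n\to\zeta$. In the limit,
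\begin{equation}\label{limit}
m\ge\kappa-\zeta,\qquad t^2m\le-\zeta,\qquad(1+t^2)m\ge0.
\end{equation}
Thus $m\ge0$ and $(1-t^2)m\ge\kappa>0$, whence $t<1$.

If $C$ is bounded, then $\la Hy,Hx\ra=\la(AB+BC)y,x\ra$, so
$|\zeta|\le t\|AB+BC\|$. The second inequality in \eqref{limit} now
gives $tm\le\|AB+BC\|$. Therefore
\[
\tan(2\arctan t)=\frac{2t}{1-t^2}\le\frac{2tm}{\kappa}
\le\frac{2\|AB+BC\|}{\kappa},
\]
which is \eqref{est}.
\end{proof}

\begin{rem}\label{rem:centre}
The operator $AB+BC-2\gamma B$ in \eqref{est} is the off-diagonal entry
of $(H-\gamma)^2$, which is the entry that the argument of \cite{KMM1}
calls for. The term $-2\gamma B$ cannot be dropped. For $A=-1$,
$C=\diag(-3,1)$, and $B=(0,1)$ we have $\kappa=3$ and $AB+BC=0$, yet
$X=0$ does not solve \eqref{Ric}.
\end{rem}

\begin{rem}\label{rem:sharp2}
The following example is taken from \cite{KMM1}. Let $A=0$,
$C=\diag(-d,d)$, and $B=(b,b)/\sqrt2$ with $0<b<\sqrt2\,d$. Then
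$X=-C^{-1}B^*$ satisfies $BX=0$, so it is the solution described in
Theorem \ref{thm:1}. Its norm is $b/d$. For $b<d$ equality holds in the
first inequality of \eqref{est}. For $b\ge d$ condition \eqref{cond2}
fails, and $X$ is not a strict contraction.
\end{rem}

\end{document}
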